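\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}

\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\bbR}{\mathbb R}
\newcommand{\LRW}{\cL^{RW}}
\newcommand{\LIP}{\cL^{I\!P}}
\newcommand{\ERW}{\cE^{RW}}
\newcommand{\EIP}{\cE^{I\!P}}
\newcommand{\lRW}{\lambda_1^{RW}}
\newcommand{\lIP}{\lambda_1^{I\!P}}

\begin{document}

\title{A short proof of Aldous' spectral gap conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The interchange process on a weighted graph has the spectral gap of a single
random walk. This was conjectured by Aldous and proved by Caputo, Liggett and
Richthammer, whose argument rests on a difficult estimate known as the octopus
inequality. We give a short, self-contained proof of the theorem. The new
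ingredient is an identity that describes what happens to the octopus inequality
when two weights are merged or made equal. It shows that an extremal
counterexample would have equal weights and an antisymmetric test function, and
in that case the inequality says that a square is nonnegative. No
representation theory and no matrix computations are needed.
\end{abstract}

\maketitle

\section{Introduction}

The spectral gap measures how fast a reversible Markov chain forgets its
initial state. Aldous' conjecture identifies the gap of a chain with $n!$ states
with that of a chain with $n$ states. We first recall the basic facts needed to
state it.

\subsection{Symmetric Markov chains}
For real functions on a finite set $S$ we write
$\langle f,g\rangle=\sum_{a\in S}f(a)g(a)$ and $\|f\|^2=\langle f,f\rangle$.
Let $\cL$ be the generator of an irreducible continuous time Markov chain on
$S$, $|S|\geq2$, with symmetric jump rates. Then $-\cL$ is symmetric and positive
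semi-definite, and its kernel consists of the constants. Its smallest positive
eigenvalue $\lambda_1$ is the \emph{spectral gap}. In terms of the Dirichlet form
$\cE(f)=-\langle f,\cL f\rangle$,
\begin{equation}\label{gap}
\lambda_1=\min\Big\{\cE(f):\ \|f\|=1,\ \sum_{a\in S}f(a)=0\Big\}.
\end{equation}

\subsection{The two processes on a weighted graph}
A weighted graph $G$ consists of a set $V$ of $n\geq2$ vertices and a weight
$c_{yz}\geq0$ for each element $yz$ of the set $E$ of unordered pairs of distinct
vertices. We always assume that the pairs of positive weight connect $V$. Let
$\cX_V$ be the group of permutations of $V$, and $\tau_{yz}$ the transposition of
$y$ and $z$.

\subsubsection{Random walk}
The walk moves from $y$ to $z$ at rate $c_{yz}$. For $g:V\to\bbR$ its generator
and Dirichlet form are
\[
\LRW g(v)=\sum_{yz\in E}c_{yz}\big(g(\tau_{yz}v)-g(v)\big),\qquad
\ERW_G(g)=\sum_{yz\in E}c_{yz}\big(g(y)-g(z)\big)^2 .
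\]
We denote its gap by $\lRW(G)$.

\subsubsection{Interchange process}
Here each vertex carries a label, and the labels at $y$ and $z$ are swapped at
rate $c_{yz}$. A state is a permutation $\eta\in\cX_V$, with $\eta(v)$ the label
at $v$. For $f:\cX_V\to\bbR$ put
\[
T_{yz}f(\eta)=f(\eta\tau_{yz}),\qquad
D_{yz}(f)=\|f-T_{yz}f\|^2=2\|f\|^2-2\langle f,T_{yz}f\rangle .
\]
The operators $T_{yz}$ are symmetric involutions, hence isometries, and they
satisfy
\begin{equation}\label{conj}
T_{ij}T_{yz}T_{ij}=T_{\tau_{ij}(y)\,\tau_{ij}(z)} .
\end{equation}
The generator and Dirichlet form of the process are
\[
\LIP f=\sum_{yz\in E}c_{yz}(T_{yz}f-f),\qquad
\EIP_G(f)=\frac12\sum_{yz\in E}c_{yz}D_{yz}(f).
\]
The process is irreducible, because the transpositions along the edges of a
connected graph generate $\cX_V$. We denote its gap by $\lIP(G)$.

Each label $\ell$ performs the random walk. To express this, set
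\[
P_\ell f(v)=\sum_{\eta:\,\eta(v)=\ell}f(\eta),\qquad v\in V.
\]
The substitution $\eta\mapsto\eta\tau_{yz}$ gives
$P_\ell T_{yz}f(v)=P_\ell f(\tau_{yz}v)$, and therefore
\begin{equation}\label{inter}
P_\ell\,\LIP=\LRW P_\ell .
\end{equation}
Taking adjoints, we see that the injective map
$P_\ell^*g(\eta)=g(\eta^{-1}(\ell))$ sends eigenfunctions of $\LRW$ to
eigenfunctions of $\LIP$ with the same eigenvalue. Hence
\begin{equation}\label{easy}
\lIP(G)\leq\lRW(G).
\end{equation}

\subsection{Main result}
Our purpose is to give a simple proof that \eqref{easy} is never strict.

\begin{Th}[Caputo, Liggett and Richthammer \cite{CLR}]\label{main}
Every weighted graph $G$ satisfies $\lIP(G)=\lRW(G)$.
\end{Th}

Aldous posed the problem, for unweighted graphs, around 1992. Representation
theory settles the complete graph \cite{DS}, the star \cite{FOW} and complete
multipartite graphs \cite{Cesi1}. Handjani and Jungreis \cite{HJ} treated
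weighted trees by induction on the number of vertices; see also \cite{KN}.
Caputo, Liggett and Richthammer, and independently Dieker \cite{Dieker},
found that electric network reduction extends this induction to all graphs,
provided that a certain comparison of Dirichlet forms holds. This is the
\emph{octopus inequality}, Theorem~\ref{octopus} below, and it carries the whole
difficulty. It was proved in special cases in \cite{Dieker} and in general in
\cite{CLR}. The hope for a simpler proof is recorded in \cite{Notices}.

The general proofs that we know of all begin by squaring a signed sum of
transpositions. This produces an expression of degree four in the weights, which
is then controlled on subsets of four and five vertices. In \cite{CLR} this is
done by finding the spectra of a $12\times12$ and a $60\times60$ matrix. Cesi's
simpler proof \cite{Cesi2} uses instead the characters of the symmetric groups
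on four and five letters. Recently Zhu \cite{Zhu} obtained the formula for the
square from a Pl\"ucker relation of Karp and Purbhoo \cite{KP}, and the required
positivity from the branching rule and Schur's lemma.

The proof given here does not form that square. It varies two weights at a time
and uses only one fact about permutations, the conjugation rule \eqref{conj}.
The new steps are the identity in Lemma~\ref{split} and its application to an
extremal counterexample. Merging or equalizing two variables at an extremum is a
classical device for scalar inequalities, used for instance by Hoeffding
\cite{Hoeffding} and by Motzkin and Straus \cite{MS}. What makes it work here is
that the test function is changed together with the weights.

Section~\ref{secred} deduces Theorem~\ref{main} from the octopus inequality. That
deduction is the one of \cite{CLR,Dieker}, and we give it in full so that the
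proof depends on no outside result. Section~\ref{secoct} proves the inequality.
Section~\ref{secrel} recalls the consequences for other chains.

\section{Induction by network reduction}\label{secred}

Let $n\geq3$ and fix $x\in V$. Write $V_x=V\setminus\{x\}$, let $E_x$ be the set
of pairs in $V_x$, and put
\begin{equation}\label{rates}
d=\sum_{y\in V_x}c_{xy}>0,\qquad p_y=\frac{c_{xy}}{d},\qquad
\tilde c_{yz}=c_{yz}+d\,p_yp_z .
\end{equation}
The \emph{reduced graph} $G_x$ has vertex set $V_x$ and weights $\tilde c_{yz}$,
$yz\in E_x$. It is connected, since any two neighbors of $x$ in $G$ are adjacent
in $G_x$.

\subsection{The random walk after reduction}
Reduction cannot decrease the gap of the walk.

\begin{Pro}\label{rw}
$\lRW(G_x)\geq\lRW(G)$.
\end{Pro}

\begin{proof}
Let $g:V_x\to\bbR$ attain the minimum in \eqref{gap} for the walk on $G_x$, and
extend it to $V$ by $g(x)=\sum_{y\in V_x}p_yg(y)$. Then
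\[
\sum_{y\in V_x}p_y\big(g(y)-g(x)\big)^2
=\sum_{yz\in E_x}p_yp_z\big(g(y)-g(z)\big)^2,
\]
since both sides are the variance of $g$ under $p$. Thus
$\ERW_G(g)=\ERW_{G_x}(g)=\lRW(G_x)$. If $a$ is the average of $g$ over $V$, then
\eqref{gap} applied to $g-a$ gives
\[
\ERW_G(g)\geq\lRW(G)\sum_{y\in V_x}\big(g(y)-a\big)^2
=\lRW(G)\big(1+(n-1)a^2\big)\geq\lRW(G).\qedhere
\]
\end{proof}

\subsection{The octopus inequality}
For any probability vector $p$ on $V_x$, define a quadratic form on functions
$f:\cX_V\to\bbR$ by
\begin{equation}\label{defQ}
Q_p(f)=\sum_{y\in V_x}p_yD_{xy}(f)-\sum_{yz\in E_x}p_yp_zD_{yz}(f).
\end{equation}
For the vector $p$ in \eqref{rates}, this form measures the energy lost in the
reduction:
\begin{equation}\label{loss}
\EIP_G(f)=\frac12\sum_{yz\in E_x}\tilde c_{yz}D_{yz}(f)+\frac d2\,Q_p(f).
\end{equation}
The following is \cite[Theorem 2.3]{CLR} with normalized weights. We prove it in
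Section~\ref{secoct}.

\begin{Th}\label{octopus}
$Q_p(f)\geq0$ for every probability vector $p$ on $V_x$ and every
$f:\cX_V\to\bbR$.
\end{Th}

\subsection{Proof of Theorem \ref{main}}
We use induction on $n$. For $n=2$ the two chains coincide. Let $n\geq3$, and let
$f$ satisfy $-\LIP f=\lambda f$ and $\|f\|=1$, where $\lambda=\lIP(G)>0$. By
\eqref{easy} it is enough to show that $\lambda\geq\lRW(G)$.

If $P_\ell f\neq0$ for some label $\ell$, then by \eqref{inter} $\lambda$ is a
positive eigenvalue of $-\LRW$, and we are done.

Otherwise $f$ sums to zero on each of the sets $\{\eta:\eta(x)=\ell\}$. Such a
set is a coset $\eta_\ell\,\cX_{V_x}$, so we may apply \eqref{gap}, for the
interchange process on $G_x$, to the function $\sigma\mapsto f(\eta_\ell\sigma)$
on $\cX_{V_x}$. Summing over $\ell$ yields
\[
\frac12\sum_{yz\in E_x}\tilde c_{yz}D_{yz}(f)\geq\lIP(G_x)\|f\|^2=\lIP(G_x).
\]
Now \eqref{loss} and Theorem~\ref{octopus}, followed by the induction hypothesis
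and Proposition~\ref{rw}, give
\[
\lambda=\EIP_G(f)\geq\lIP(G_x)=\lRW(G_x)\geq\lRW(G).
\]
This completes the induction. \qed

\section{Proof of the octopus inequality}\label{secoct}

\subsection{Merging and equalizing two weights}
The first lemma splits $Q_p$ into two forms of the same kind. In one of them two
weights have been merged, and in the other they have been made equal.

\begin{Le}\label{split}
Let $p$ be a probability vector on $V_x$, and let $i,j\in V_x$ be distinct, with
$s=p_i+p_j>0$. Put $\alpha=p_i/s$ and $\beta=p_j/s$. Let $p'$ and $p''$ be
obtained from $p$ by replacing $(p_i,p_j)$ with $(s,0)$ and $(s/2,s/2)$
respectively. Then, for every $f$,
\begin{equation}\label{key}
Q_p(f)=Q_{p'}(\alpha f+\beta T_{ij}f)+\alpha\beta\,Q_{p''}(f-T_{ij}f).
\end{equation}
\end{Le}

\begin{proof}
Write $T=T_{ij}$, and let $q_t$ be the form \eqref{defQ} with $(p_i,p_j)$
replaced by $(ts,(1-t)s)$. Thus $Q_p=q_\alpha$, $Q_{p'}=q_1$ and
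$Q_{p''}=q_{1/2}$. The coefficient of $D_{ij}$ in $q_t$ is $-t(1-t)s^2$, and all
other coefficients are affine in $t$. Hence, for every function $u$,
\[
q_t(u)=t\,q_1(u)+(1-t)\,q_0(u)-t(1-t)s^2\|u-Tu\|^2 .
\]
By \eqref{conj} we have $D_{yz}(Tu)=D_{\tau_{ij}(y)\,\tau_{ij}(z)}(u)$. Since
$\tau_{ij}$ fixes $x$, it follows that $q_0(u)=q_1(Tu)$. Also, every quadratic
form $q$ satisfies
\[
t\,q(u)+(1-t)\,q(v)=q\big(tu+(1-t)v\big)+t(1-t)\,q(u-v).
\]
Combining these facts, we obtain
\begin{equation}\label{qt}
q_t(u)=q_1\big(tu+(1-t)Tu\big)+t(1-t)\Big[q_1(u-Tu)-s^2\|u-Tu\|^2\Big].
\end{equation}
Let $h=f-Tf$, so that $Th=-h$. With $(t,u)=(\alpha,f)$ and with
$(t,u)=(\frac12,h)$, formula \eqref{qt} reads
\begin{align*}
q_\alpha(f)&=q_1(\alpha f+\beta Tf)+\alpha\beta\big[q_1(h)-s^2\|h\|^2\big],\\
q_{1/2}(h)&=q_1(h)-s^2\|h\|^2 .
\end{align*}
Substituting the second line into the first gives \eqref{key}.
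\end{proof}

\subsection{Equal weights and antisymmetric functions}
Only one very special case of the inequality has to be checked directly. The
operator $X$ below is a Jucys--Murphy element. Such elements were used for the
case of equal weights in \cite{Dieker}, but we need none of their theory.

\begin{Le}\label{anti}
Let $p$ be uniform on a nonempty set $J\subset V_x$, and suppose that
$T_{ij}f=-f$ for all distinct $i,j\in J$. Then $Q_p(f)\geq0$.
\end{Le}

\begin{proof}
Let $m=|J|$ and $X=\sum_{i\in J}T_{xi}$. Since $D_{ij}(f)=4\|f\|^2$ for distinct
$i,j\in J$,
\[
Q_p(f)=2\|f\|^2-\frac2m\langle f,Xf\rangle-\frac4{m^2}\binom m2\|f\|^2
=\frac2m\big(\|f\|^2-\langle f,Xf\rangle\big).
\]
For such $i,j$, rule \eqref{conj} gives $T_{xi}T_{xj}f=T_{xj}T_{ij}f=-T_{xj}f$.
Therefore $X^2f=mf-(m-1)Xf$, and
\begin{align*}
0\leq\|f-Xf\|^2&=\|f\|^2-2\langle f,Xf\rangle+\langle f,X^2f\rangle\\
&=(m+1)\big(\|f\|^2-\langle f,Xf\rangle\big).\qedhere
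\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{octopus}}
Suppose that the theorem is false. Choose a minimal set $J\subset V_x$ such that
$Q_p$ takes a negative value for some probability vector $p$ supported in $J$.
By compactness, $Q_p(f)$ has a minimum $-\mu<0$ over all probability vectors $p$
supported in $J$ and all $f$ with $\|f\|=1$. Fix a pair $(p,f)$ attaining it.
Since $J$ is minimal, $p_i>0$ for all $i\in J$.

Take distinct $i,j\in J$ and apply Lemma~\ref{split}. The vector $p'$ is
supported in $J\setminus\{j\}$, so the form $Q_{p'}$ is nonnegative. The vector
$p''$ is supported in $J$, so $Q_{p''}(h)\geq-\mu\|h\|^2$ for all $h$. Thus
\eqref{key} gives
\[
-\mu=Q_p(f)\geq-\mu\,\alpha\beta\,\|f-T_{ij}f\|^2,
\qquad\text{that is,}\qquad
\alpha\beta\,\|f-T_{ij}f\|^2\geq1 .
\]
On the other hand,
\[
\alpha\beta=\frac{1-(\alpha-\beta)^2}4\leq\frac14,\qquad
\|f-T_{ij}f\|^2=4-\|f+T_{ij}f\|^2\leq4 .
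\]
Both bounds must then be equalities, so $p_i=p_j$ and $T_{ij}f=-f$.

This holds for all distinct $i,j\in J$ (vacuously if $|J|=1$). Hence
Lemma~\ref{anti} applies and gives $Q_p(f)\geq0$, contradicting $Q_p(f)=-\mu$.
\qed

\section{Other chains on weighted graphs}\label{secrel}

The proof of Theorem~\ref{main} is now complete. We close by recalling from
\cite[Section 4]{CLR} how it applies to other processes.

Let $\cX_V$ act transitively on a finite set $S$ with $|S|\geq2$, and consider the
chain on $S$ that applies $\tau_{yz}$ at rate $c_{yz}$. Examples are obtained by
letting $S$ consist of the subsets of $V$ of a given size, of the colorings of
$V$ with given color counts, of the Hamiltonian cycles on $V$, or of the perfect
matchings of $V$. Fix $\zeta_0\in S$. If $\varphi$ is an eigenfunction of this
chain, then $\eta\mapsto\varphi(\eta^{-1}\zeta_0)$ is an eigenfunction of the
interchange process with the same eigenvalue. By Theorem~\ref{main}, the gap of
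the chain is at least $\lRW(G)$.

For subsets of size $k$, $1\leq k\leq n-1$, the chain is the symmetric exclusion
process, and its gap equals $\lRW(G)$. Indeed, if $g\neq0$ and
$-\LRW g=\lRW(G)g$, then $\varphi(\zeta)=\sum_{v\in\zeta}g(v)$ is a nonconstant
eigenfunction with the same eigenvalue.

\end{document}
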